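# A Short Proof of the Tight Bounds for Summing over Sliding Windows

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper revisits the problem of estimating, with additive error $RW\epsilon$, the sum of the last $W$ elements of a stream over $\{0,\dots,R\}$. Ben Basat, Einziger, Friedman and Kassner showed that it takes $\Theta(\frac1\epsilon+\log W)$ bits when $\epsilon=\Omega(\frac1W)$, and found the memory requirement up to a factor $1+o(1)$ when $\epsilon=o(\frac1W)$. Their proof analyzes three algorithms. We obtain the same theorem from one algorithm, whose error bound follows from the fact that a monotone sequence lies between its endpoints. The proof is self-contained, needs no divisibility assumptions, and retains the leading constants, the $O(1)$ worst-case time and the randomized lower bounds.

## 1 Introduction

### Background

In BASIC-SUMMING, integers from $\{0,\dots,R\}$ arrive one at a time, and a query asks for the sum of the latest $W$ of them. The case $R=1$ is called BASIC-COUNTING [4]. An exact answer requires storing the whole window. Ben Basat, Einziger, Friedman and Kassner [1] determined how much memory an additive error saves.

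Throughout, logarithms are binary, $W\ge2$, and $o(1)$ refers to $W\to\infty$. We assume $\epsilon\ge\frac1{2RW}$, because at this value the problem is already exact summing.

**Theorem 1.** *Let $\frac1{2RW}\le\epsilon\le\frac14$ and $\mathcal B\triangleq W\log\lfloor\frac1{4W\epsilon}+1\rfloor$. The following hold for $RW\epsilon$-additive approximation of BASIC-SUMMING.*

*(a) Every deterministic, Las Vegas or Monte Carlo algorithm needs at least*
$$M\triangleq\max\left\{\lfloor\log W\rfloor,\ \left\lfloor\frac1{2\epsilon+W^{-1}}\right\rfloor,\ \mathcal B\right\}$$
*bits. For failure probability $\delta<1$, the expected memory is at least $(1-\delta)M$.*

*(b) For $R=1$, $\frac1{2\epsilon}+2\log W+O(1)$ bits suffice.*

*(c) For any $R$ and $\epsilon=\Omega(\frac1W)$, $(\frac1{2\epsilon}+2\log W)(1+o(1))$ bits suffice.*

*(d) For any $R$ and $\epsilon\le\frac1W$, $O(W\log(\frac1{2W\epsilon}+1))$ bits suffice. If $\epsilon=o(\frac1W)$, then $\mathcal B(1+o(1))$ bits suffice.*

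*The algorithms in (b)–(d) are deterministic and take $O(1)$ worst-case time per element and per query.*

### Our Contributions

We give a simpler proof of Theorem 1. Most of the work in [1] goes into the upper bounds, and we shorten that part in three ways.

First, we replace the error analysis. As the left end of the window crosses a block of the stream, the error changes monotonically. At both ends of the block it is a remainder modulo the block length, minus a fixed offset. This bounds it everywhere in between.

Second, we reduce summing to counting. After rounding, each element is written in unary and padded to a fixed length. Part (c) then follows from part (b), without a second error analysis or fractional remainders. Part (d) uses the same algorithm with blocks of length one.

Third, our blocks need not divide the window. The counting algorithm can therefore use exactly the block length of the lower bound. Its optimality within a factor $3+o(1)$, which takes an appendix in [1], becomes immediate.

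The lower bounds rest on known arguments, credited below. We prove them in full, and no outside result is used.

## 2 Related Work

Datar et al. [4] introduced both problems and gave multiplicative approximations. Gibbons and Tirthapura [7] achieved constant worst-case update time. The idea of treating an integer as a batch of ones appears in [4]. Padding the batch with zeros is what lets us use a fixed-window counting algorithm unchanged.

The closest work is [1], which introduced the idea of storing one bit per block and carrying the remainder forward. Our counting algorithm stores the same bits and returns essentially the same estimate. Ben Basat [2] and Ben Basat, Jo, Satti and Ugare [3] extended the method to windows chosen at query time. They describe the stored digits through the multiples of a threshold that the prefix sum reaches, as we do. All three papers bound the error by separate upper and lower estimates for each value of the boundary bit. Feng and Meng [5, Appendix B.5] also consider window counts under additive error. Geometrically, these methods approximate the prefix sum by a broken line with two slopes, as in the classical covering of Lipschitz functions by Kolmogorov and Tikhomirov [8].

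Lemmas 3 and 4 follow the arguments of [1]. Lemma 3 merges two of its constructions, as [2] does for rank queries. Lemma 6 is a form of the derandomization theorem of Ganardi, Hucke and Lohrey [6]. It also supplies the randomized $\log W$ bound, whose proof is only indicated in [1]. Table 1 compares the two proofs.

| Step | Proof in [1] | This paper |
|---|---|---|
| Counting | Algorithm 1, four estimates | Monotonicity |
| Factor $3+o(1)$ | Appendix A | Immediate |
| Summing | Algorithm 2, Appendices C and D | Reduction to counting |
| Small error | Algorithm 3, Appendices E and F | Block length one |
| Randomized bounds | Minimax, for each bound | One lemma, after [6] |

*Table 1: Comparison of the proofs.*

## 3 Basic-Counting Problem

Some statements in this section allow a general $R$, so that Section 4 can reuse them.

**Definition 2 (Approximation).** For a stream $x_1,x_2,\dots$, let $P(t)\triangleq x_1+\dots+x_t$, with $P(t)=0$ for $t\le0$. The window sum is $S(t)\triangleq P(t)-P(t-W)$. An answer $\widehat S$ at time $t$ is *correct* if $|\widehat S-S(t)|<RW\epsilon$.

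Memory counts everything retained between operations, so $m$ bits give $2^m$ states, and a query sees only the state. Time is measured on a word RAM with $\Theta(\log RW)$-bit words.

As in [1], a randomized algorithm has *failure probability* $\delta$ if, on every finite stream, it is correct at all times with probability at least $1-\delta$. Las Vegas means $\delta=0$. The *expected memory* is the supremum, over streams, of the expected peak memory.

### 3.1 Lower Bound

No answer is correct for two sums that differ by $2RW\epsilon$ or more. We use this twice.

**Lemma 3.** *Let $q,L$ be positive integers with $qL\ge2RW\epsilon$. Every deterministic algorithm needs at least $\lfloor W/L\rfloor\log(\lfloor R/q\rfloor+1)$ bits.*

*Proof.* Consider the words made of $\lfloor W/L\rfloor$ blocks, each consisting of $L$ copies of a multiple of $q$ in $\{0,\dots,R\}$. Given two such words, append zeros to both until the window starts at the first element of the last block in which they differ. The two window sums then differ by at least $qL$. Hence distinct words lead to distinct states. ∎

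**Lemma 4.** *For $\epsilon\le\frac14$, every deterministic algorithm needs at least $\lfloor\log W\rfloor$ bits.*

*Proof.* Let $\sigma_i$ be the state after $i$ copies of $R$. Suppose that $\sigma_i=\sigma_j$, where $i<j$ and $i<W/2$. This state then recurs periodically, so it also occurs when the window sum is $RW$. That is impossible, since $RW-Ri>RW/2\ge2RW\epsilon$. Thus $\sigma_0,\dots,\sigma_{\lceil W/2\rceil}$ are distinct, and the number of bits is an integer greater than $\log W-1$. ∎

**Theorem 5.** *For any $R$ and $\epsilon\le\frac14$, every deterministic algorithm needs at least $\max\{\lfloor\log W\rfloor,z\}$ bits, where*
$$z\triangleq\left\lfloor\frac W{\lceil2W\epsilon\rceil}\right\rfloor\ge\left\lfloor\frac1{2\epsilon+W^{-1}}\right\rfloor .$$

*Proof.* Apply Lemma 4, and Lemma 3 with $q=R$ and $L=\lceil2W\epsilon\rceil$. ∎

The next lemma, proved in Appendix A, transfers all deterministic lower bounds to randomized algorithms.

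**Lemma 6.** *Let $p>0$. Suppose that on every finite stream, with probability at least $p$, a randomized algorithm is correct at all times and never exceeds $m$ bits. Then some correct deterministic algorithm uses $m$ bits.*

**Theorem 7.** *Let $m^*$ be the least memory of a correct deterministic algorithm. An algorithm with failure probability $\delta<1$ has worst-case memory at least $m^*$ and expected memory at least $(1-\delta)m^*$.*

*Proof.* The first claim is Lemma 6. If the expected memory is $\mu$, then by Markov's inequality the algorithm is correct and stays within $m^*-1$ bits with probability at least $1-\delta-\mu/m^*$. By Lemma 6, this number cannot be positive. ∎

### 3.2 Upper Bound

The algorithm has two positive integer parameters, a *block length* $L\le W$ and a *unit* $\Delta\le RW$. For $i\in\mathbb Z$, block $i$ consists of the times $(i-1)L+1,\dots,iL$. Its *digit* $b_i$ is the number of multiples of $\Delta$ that $P$ reaches during the block:
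$$b_i\triangleq a_i-a_{i-1},\qquad\text{where } a_i\triangleq\lfloor P(iL)/\Delta\rfloor .$$
Since $P$ grows by at most $RL$ in a block, $0\le b_i\le\lceil RL/\Delta\rceil$.

At time $t$, write $t-W=jL+m$ with $0\le m<L$. The algorithm keeps three variables:

- $t$: the time.
- $C$: the value $P(t)-\Delta a_j$.
- $Q$: a queue holding $b_{j+1},\dots,b_{\lfloor t/L\rfloor}$, followed by the count so far for the next block.

Because $L\le W$, the front of $Q$ is always the finished digit $b_{j+1}$.

**Algorithm 1** (parameters $L$ and $\Delta$)

```
Initialization: t = 0, C = 0, Q = ⌈W/L⌉ + 1 zeros

Add(x):
1   Q.back = Q.back + ⌊(C + x)/Δ⌋ − ⌊C/Δ⌋
2   C = C + x;  t = t + 1
3   if L divides t − W:  C = C − Δ · Q.popFront()
4   if L divides t:      Q.pushBack(0)

Query():
5   return C − ((t − W) mod L) · Q.front − (Δ − 1)/2
```

The updates preserve the meaning of the variables. Line 1 counts the newly reached multiples of $\Delta$, since $C\equiv P(t)\pmod\Delta$. Line 3 runs exactly when $j$ increases, and line 4 exactly when a block ends. Subtracting $S(t)=P(t)-P(jL+m)$ from the answer therefore gives
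$$\widehat S-S(t)=e(m)-\frac{\Delta-1}2,\qquad\text{where } e(u)\triangleq P(jL+u)-\Delta a_j-u\,b_{j+1}. \tag{1}$$

**Theorem 8.** *For $R=1$ and $L=\Delta=\lceil2W\epsilon\rceil$, every answer of Algorithm 1 is correct.*

*Proof.* The increments of $e(0),\dots,e(L)$ have the form $x-b_{j+1}$, where $x$ is a bit and $b_{j+1}$ is a fixed bit. So the sequence is monotone. Its endpoints are
$$e(0)=P(jL)\bmod\Delta\qquad\text{and}\qquad e(L)=P(jL+L)\bmod\Delta .$$
Hence $0\le e(m)\le\Delta-1$, and by (1) the absolute error is at most $\frac{\Delta-1}2<W\epsilon$. ∎

**Theorem 9.** *For any $R$, $L$ and $\Delta$, Algorithm 1 can be implemented with $O(1)$ worst-case time per operation and*
$$\left(\lceil W/L\rceil+1\right)\left\lceil\log\left(RL/\Delta+1\right)\right\rceil+2\log W+\log R+O(1)\ \text{ bits.}$$

*Proof.* The queue has at most $n\triangleq\lceil W/L\rceil+1$ entries, each of $\lceil\log(RL/\Delta+1)\rceil$ bits. Keep the digit of block $i$ in cell $i\bmod n$ of an array. Then $t\bmod nL$ locates both ends of the queue and determines the residues in lines 3–5, so we store it in place of $t$. Finally, $nL\le3W$ and $0\le C<R(W+L)+\Delta\le3RW$. ∎

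Substituting the parameters of Theorem 8 proves Theorem 1(b), in the following form.

**Corollary 10.** *For $\epsilon\le\frac14$, BASIC-COUNTING can be approximated in $O(1)$ worst-case time using*
$$z+2\log W+O(1)\le\frac1{2\epsilon}+2\log W+O(1)$$
*bits. This is at most $3+o(1)$ times the lower bound of Theorem 5.*

## 4 Basic-Summing Problem

### 4.1 Lower Bound

Theorem 5 already covers every $R$, so only the term $\mathcal B$ remains.

**Theorem 11.** *For $\epsilon\ge\frac1{2RW}$, every deterministic algorithm needs at least $\mathcal B$ bits.*

*Proof.* Apply Lemma 3 with $L=1$ and $q=\lceil2RW\epsilon\rceil\le4RW\epsilon$. ∎

Theorems 5, 7 and 11 prove Theorem 1(a). In particular, $M=\Omega(\frac1\epsilon+\log W)$ for $\epsilon=\Omega(\frac1W)$, and $M\ge\max\{\lfloor W/2\rfloor,\mathcal B\}=\Omega(W\log\frac1{W\epsilon})$ for $\epsilon\le\frac1{2W}$.

The bound $M$ also holds if an error of exactly $RW\epsilon$ is allowed. In that case take $L=\lfloor2W\epsilon\rfloor+1$ in Theorem 5 and $q=\lfloor2RW\epsilon\rfloor+1$ in Theorem 11.

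### 4.2 Upper Bound

As in [1], we first round the input to remove the dependence on $R$. Let
$$r\triangleq\lceil\epsilon^{-1}\log W\rceil,\qquad\epsilon'\triangleq\epsilon-\frac1{2r}=\epsilon(1-o(1)),\qquad\Delta\triangleq\lceil2rW\epsilon'\rceil,$$
and note that $\epsilon'\ge\epsilon/2$. Replace each element $x$ by an integer $x'\in\{0,\dots,r\}$ nearest to $rx/R$. Then $|x-\frac Rrx'|\le\frac R{2r}$, which adds up to at most $RW(\epsilon-\epsilon')$ over a window. It therefore suffices to estimate the window sum of the rounded stream with error below $rW\epsilon'$, and to multiply the estimate by $R/r$.

**Theorem 12.** *For $\epsilon=\Omega(\frac1W)$, BASIC-SUMMING can be approximated in $O(1)$ worst-case time using $(\frac1{2\epsilon}+2\log W)(1+o(1))$ bits.*

*Proof.* Write each $x'$ as the $r$ bits $1^{x'}0^{r-x'}$. The rounded window sum is the number of ones among the last $rW$ bits. Corollary 10, with window $rW$ and accuracy $\epsilon'$, estimates this number with error below $rW\epsilon'$, using
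$$\frac1{2\epsilon'}+2\log W+2\log r+O(1)$$
bits. Since $r\le(\epsilon^{-1}+\log W)^2$, the term $2\log r$ is $o(\epsilon^{-1}+\log W)$.

It remains to feed the two runs of bits to the algorithm in constant time. Here $L=\Delta$. A call Add$(x)$ only adds $1$ to $t$ and $x$ to $C$, unless it raises $t$, $t-rW$ or $C$ to a multiple of $\Delta$. Each of these three events occurs at most once in $\Delta$ consecutive calls. Within a run, the distance to the next event can be read from $t\bmod\Delta$ and $C\bmod\Delta$, so we jump from one event to the next in $O(1)$ time. A run has length at most $r\le\frac\Delta{2W\epsilon'}=O(\Delta)$, and so contains $O(1)$ events. ∎

This proves Theorem 1(c).

### 4.3 Summing with Small Error

For smaller $\epsilon$, we use the rounded stream directly. Let $c\triangleq\frac1{2W\epsilon}$ and $c'\triangleq\frac1{2W\epsilon'}$, so that $c\le c'\le2c$ and $c'=c(1+o(1))$.

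**Theorem 13.** *For $\epsilon\le\frac1W$, BASIC-SUMMING can be approximated in $O(1)$ worst-case time using $W\lceil\log(c'+1)\rceil(1+o(1))$ bits.*

*Proof.* Run Algorithm 1 on the rounded stream with $L=1$ and $\Delta=\lceil2rW\epsilon'\rceil$. Now $m=0$ always, and $e(0)=P(j)\bmod\Delta$. By (1), the absolute error is at most $\frac{\Delta-1}2<rW\epsilon'$.

Since $r/\Delta\le c'$, Theorem 9 bounds the memory by
$$(W+1)\lceil\log(c'+1)\rceil+2\log W+\log r+O(1).$$
The claim follows because $r=\lceil2cW\log W\rceil$ gives $\log r\le\log(c'+1)+O(\log W)$. ∎

As $c\ge\frac12$, this memory is $O(W\log(c+1))$. If $\epsilon=o(\frac1W)$, then $c\to\infty$, and both the memory bound and $\mathcal B=W\log\lfloor c/2+1\rfloor$ equal $(1+o(1))W\log c$. This proves Theorem 1(d) and completes the proof of Theorem 1.

*Remark.* The auxiliary memory bound in [1, Theorem 18] is printed without the ceiling that appears in Theorem 13. The array used there also occupies $W\lceil\log(c(1+o(1))+1)\rceil$ bits, and its Appendix F absorbs the ceiling into a factor $1+o(1)$. That step is valid when $c\to\infty$, but not for every bounded $c$ (take $c=3/2$). We therefore keep the ceiling. Neither the tight asymptotic bounds nor the succinctness claim is affected.

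## 5 Discussion

All three upper bounds come from recording the prefix sum, in units of $\Delta$, once per block. At a block boundary the information lost is a remainder modulo $\Delta$. Inside a block of a binary stream, monotonicity keeps the loss in the same range. A general stream is either converted to a binary one or handled with blocks that have no interior.

For counting, the bounds $\max\{z,\lfloor\log W\rfloor\}$ and $z+2\log W+O(1)$ agree to first order whenever $z=\omega(\log W)$. The arguments here do not determine the best leading constant when $z=O(\log W)$.

## References

[1] R. Ben Basat, G. Einziger, R. Friedman, Y. Kassner. Efficient summing over sliding windows. SWAT 2016. arXiv:1604.02450, whose numbering we follow.

[2] R. Ben Basat. Succinct approximate rank queries. arXiv:1704.07710, 2017.

[3] R. Ben Basat, S. Jo, S. R. Satti, S. Ugare. Approximate query processing over static sets and sliding windows. ISAAC 2018. arXiv:1809.05419.

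[4] M. Datar, A. Gionis, P. Indyk, R. Motwani. Maintaining stream statistics over sliding windows. SIAM J. Comput. 31(6), 1794–1813, 2002.

[5] P. Feng, C. Meng. Recursive memory for prediction and generation. arXiv:2611.13760, 2026.

[6] M. Ganardi, D. Hucke, M. Lohrey. Derandomization for sliding window algorithms with strict correctness. CSR 2019. The result also appears in arXiv:1802.07600.

[7] P. B. Gibbons, S. Tirthapura. Distributed streams algorithms for sliding windows. SPAA 2002, 63–72.

[8] A. N. Kolmogorov, V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. Uspekhi Mat. Nauk 14(2), 3–86, 1959.

## A Proof of Lemma 6

*Proof.* Let $\Sigma$ be the set of $m$-bit states. Start the algorithm in a state of $\Sigma$ and feed it a word. Say that this run *fails* if it leaves $\Sigma$, or if it answers incorrectly after at least $W$ elements of the word have been read. By then the window lies inside the word, so failure does not depend on any earlier input.

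We claim that some $\sigma^*\in\Sigma$ has failure probability zero on every word. Otherwise, each $\sigma\in\Sigma$ has a word $w_\sigma$ on which the run from $\sigma$ fails with positive probability. Let $\gamma>0$ be the least of these finitely many probabilities. Form a stream by concatenating $N$ words $w_\sigma$, with the indices $\sigma$ chosen independently and uniformly. From any state of $\Sigma$, the run on the next word fails with probability at least $\gamma2^{-m}$. So the algorithm stays correct and inside $\Sigma$ with probability at most $(1-\gamma2^{-m})^N$. For large $N$ this is less than $p$. By averaging, the same holds for some fixed stream, which contradicts the hypothesis.

Now fix one transition of positive probability for each state and input element. If answers are random, also fix a median answer for each state; it lies in every interval that contains the answer with probability one. Started at $\sigma^*$, the resulting deterministic algorithm never fails. Take as its initial state the state reached from $\sigma^*$ after $W$ zeros. It is then correct at all times and uses only states of $\Sigma$. ∎
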